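# Sharp comparison of Wishart laws on their diagonal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest, Ouimet and Richards bounded the expectation of a product of completely monotone functions of the diagonal blocks of a Wishart matrix. We treat a larger class of functions and compare two arbitrary scale matrices. For every integer number of degrees of freedom we find the optimal constants in both directions. They are extreme ratios of minors. For all real degrees of freedom $\alpha>p-1$ we prove the differential form of this comparison, and use it to replace the upper bound of Genest, Ouimet and Richards by a sharp one. As a special case, one centered Gaussian law dominates another on all symmetric boxes if and only if none of its covariance's principal minors exceeds the corresponding minor of the other.

## 1. Setting and known results

Fix $p=p_1+\dots+p_d$ and partition vectors and matrices accordingly. Write $\mathcal S^q_+$ and $\mathcal S^q_{++}$ for the positive semidefinite and positive definite $q\times q$ matrices.

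Let $\alpha\in\mathbb N=\{1,2,\dots\}$ or $\alpha>p-1$, and let $\Sigma\in\mathcal S^p_{++}$. We write $\mathsf E_{\alpha,\Sigma}$ for expectation when $X\sim\mathcal W_p(\alpha,\Sigma)$, so that
$$\mathsf E_{\alpha,\Sigma}\,e^{-\operatorname{tr}TX}=\det(I+2T\Sigma)^{-\alpha/2},\qquad T\in\mathcal S_+^p .$$
The successive Schur complements of $\Sigma$ are
$$\Delta_1=\Sigma_{11},\qquad \Delta_i=\Sigma_{ii}-\Sigma_{i,<i}\Sigma_{<i,<i}^{-1}\Sigma_{<i,i}.$$

The main theorem of Genest, Ouimet and Richards [3] concerns completely monotone functions $\phi_i(Y)=\int e^{-\operatorname{tr}TY}\mu_i(dT)$. For $\alpha>p-1$ and $2\le k\le d$, it states that
$$\mathsf E\prod_{i<k}\phi_i(X_{ii})\;\mathsf E\prod_{i\ge k}\phi_i(X_{ii})\le \mathsf E\prod_{i=1}^d\phi_i(X_{ii})\le\prod_{i=1}^d\int\frac{2^{p_i\alpha/2}\,\mu_i(dT)}{\det(I+\sqrt2\,T^{1/2}\Delta_i^{1/2})^{\alpha}}.\tag{1}$$
They conjectured that the lower bound also holds for the indicators of the events $\{\det X_{ii}\le t_i\}$.

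The strongest related results that I know are the following.

* **Zhao [14]** proved that conjecture. He showed that the probability of an intersection of such events, allowing shifts and compressions, is nondecreasing as the cross-covariance between two groups of blocks is scaled up. For two groups with fixed marginals, he showed that these scalings are the only valid comparisons. His proof transfers Royen's theorem to real $\alpha$ by a convolution identity.
* **Royen [11]** proved the Gaussian correlation inequality. For scalar blocks, his argument gives monotonicity of lower orthant probabilities along a path of scale matrices whose principal minors all move in the same direction.
* **Milman [7] and Nakamura and Tsuji [9]** use Gaussian saturation principles for log-concave functions to bound a correlated Gaussian integral from below by a product of separate integrals. This gives another proof of Royen's theorem, and extensions of it.

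The product inequalities for positive powers were proved by Ouimet and Greaves [10] for Gaussian vectors, and by Zhao [13] and Wang [12] for Wishart minors. They concern a different class of functions. I know of no earlier improvement of the upper bound in (1).

## 2. Results

### Test functions

Call a Borel set $K\subset\mathcal S^q_+$ *row-convex* if
$$K^S=\{z\in\mathbb R^q:S+zz^\top\in K\}$$
is convex for every $S\in\mathcal S_+^q$. Each $K^S$ is automatically symmetric. Conditions of this kind are classical in multivariate analysis [2, 5].

Call $\phi:\mathcal S^q_+\to[0,\infty]$ *admissible* if
$$\phi(Y)=\int\mathbf 1\{Y\in K_\omega\}\,\lambda(d\omega)$$
for a σ-finite measure $\lambda$ and a jointly measurable family of row-convex sets $K_\omega$. An *admissible product* is a function $\Phi(X)=\prod_i\phi_i(X_{ii})$ with every $\phi_i$ admissible. We use the convention $0\cdot\infty=0$.

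The following functions are admissible.

1. Every completely monotone function, extended to $\mathcal S_+^q$ by its integral formula. Indeed, $e^{-\operatorname{tr}TY}=\int_0^\infty\mathbf 1\{\operatorname{tr}TY\le s\}e^{-s}ds$.
2. The functions $f(\det Y)$, $f(\operatorname{tr}Y)$ and $f(\lambda_{\max}(Y))$, for every nonincreasing $f\ge0$. Their superlevel sets are row-convex because the three statistics of $S+zz^\top$ are convex in $z$. For the determinant, use $\det(S+zz^\top)=\det S+z^\top\operatorname{adj}(S)z$.
3. Products of admissible functions, and $Y\mapsto\phi(A+BYB^\top)$ with $\phi$ admissible and $A\succeq0$. This holds because intersections and linear preimages of convex sets are convex.

Thus the class contains the functions in (1) and the determinant events of [14].

### The constants

Let $\mathcal V$ be the set of subspaces $V=V_1\oplus\dots\oplus V_d$ with $V_i\subset\mathbb R^{p_i}$. It is a finite union of products of Grassmannians, and hence compact. Put
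$$\det\nolimits_V\Sigma=\det(U^\top\Sigma U),$$
where the columns of $U$ form an orthonormal basis of $V$, and put $\det_{\{0\}}\Sigma=1$. For scalar blocks these numbers are the principal minors of $\Sigma$. Define
$$m(\Sigma,\Gamma)=\min_{V\in\mathcal V}\frac{\det_V\Gamma}{\det_V\Sigma},\qquad M(\Sigma,\Gamma)=\max_{V\in\mathcal V}\frac{\det_V\Gamma}{\det_V\Sigma}.$$

**Theorem 1.** *Let $\alpha\in\mathbb N$ and $\Sigma,\Gamma\in\mathcal S^p_{++}$. Every admissible product $\Phi$ satisfies*
$$m(\Sigma,\Gamma)^{\alpha/2}\,\mathsf E_{\alpha,\Gamma}\Phi\;\le\;\mathsf E_{\alpha,\Sigma}\Phi\;\le\; M(\Sigma,\Gamma)^{\alpha/2}\,\mathsf E_{\alpha,\Gamma}\Phi .\tag{2}$$
*Both constants are optimal for every pair $\Sigma,\Gamma$. In particular, the following are equivalent:*

* *(a) $\mathsf E_{\alpha,\Sigma}\Phi\ge\mathsf E_{\alpha,\Gamma}\Phi$ for all admissible products;*
* *(b) the same holds for all $\Phi(X)=\prod_ie^{-\operatorname{tr}T_iX_{ii}}$ with $T_i\succeq0$;*
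* *(c) $\det_V\Sigma\le\det_V\Gamma$ for all $V\in\mathcal V$.*

Condition (b) is the Laplace transform order on which [3] is based.

**Theorem 2.** *Let $d\ge2$ and let $\alpha>p-1$ be real. Let $(\Sigma_t)_{0\le t\le1}$ be a $C^1$ path in $\mathcal S^p_{++}$, and put*
$$a(t)=\min_{V\in\mathcal V}\frac{d}{dt}\log\det\nolimits_V\Sigma_t,\qquad b(t)=\max_{V\in\mathcal V}\frac{d}{dt}\log\det\nolimits_V\Sigma_t .$$
*Every admissible product $\Phi$ satisfies*
$$e^{\frac\alpha2\int_0^1a}\;\mathsf E_{\alpha,\Sigma_1}\Phi\;\le\;\mathsf E_{\alpha,\Sigma_0}\Phi\;\le\; e^{\frac\alpha2\int_0^1b}\;\mathsf E_{\alpha,\Sigma_1}\Phi.\tag{3}$$
*Moreover, $t\mapsto\mathsf E_{\alpha,\Sigma_t}\Phi$ is nonincreasing for all admissible products if and only if $t\mapsto\det_V\Sigma_t$ is nondecreasing for all $V\in\mathcal V$.*

### Consequences

The first corollary strengthens the lower bound in (1). For a $d\times d$ correlation matrix $R=(r_{ij})$, possibly singular, write $R*\Sigma=(r_{ij}\Sigma_{ij})$.

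**Corollary 3.** *For $\alpha\in\mathbb N$, every correlation matrix $R$ and every admissible product $\Phi$,*
$$\mathsf E_{\alpha,\Sigma}\Phi\ge\mathsf E_{\alpha,R*\Sigma}\Phi.\tag{4}$$
*For real $\alpha>p-1$, (4) holds whenever all $r_{ij}>0$ and $(r_{ij}^{\,t})\succeq0$ for all $t>0$. An example is $r_{ij}=e^{-\|x_i-x_j\|^2}$, for arbitrary points $x_i$ of a Euclidean space.*

The lower bound in (1) corresponds to $r_{ij}=1$ within two groups and $r_{ij}=0$ between them. Zhao's theorem corresponds to a single value $r_{ij}=\tau$ between the two groups.

The second corollary improves (1) in its whole parameter range.

**Corollary 4.** *Let $\alpha>p-1$, $X\sim\mathcal W_p(\alpha,\Sigma)$ and $2\le k\le d$. For admissible $\phi_1,\dots,\phi_d$,*
$$\begin{aligned}\mathsf E\prod_{i<k}\phi_i(X_{ii})\;\mathsf E\prod_{i\ge k}\phi_i(X_{ii})&\le\mathsf E\prod_i\phi_i(X_{ii})\le\prod_i\mathsf E_{\alpha,\Delta_i}\phi_i\\&\le\left(\frac{\prod_i\det\Sigma_{ii}}{\det\Sigma}\right)^{\alpha/2}\prod_i\mathsf E\,\phi_i(X_{ii}).\end{aligned}\tag{5}$$
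*For each fixed $\Sigma$, none of these inequalities can be improved by a constant factor. For completely monotone $\phi_i$,*
$$\mathsf E_{\alpha,\Delta_i}\phi_i=\int\det(I+2T\Delta_i)^{-\alpha/2}\mu_i(dT),$$
*and this integrand is strictly smaller than the one in (1), except at $T=\Delta_i^{-1}/2$, where they agree.*

When $\Sigma$ is block diagonal, (5) is a chain of equalities. By contrast, the upper bound in (1) is too large by the factor $2^{p\alpha/2}$ already for $\phi_i\equiv1$.

Taking $\phi_i=\det^{-\nu_i}$ in (5) and using scaling gives
$$1\le\frac{\mathsf E\prod_i(\det X_{ii})^{-\nu_i}}{\prod_i\mathsf E(\det X_{ii})^{-\nu_i}}\le\prod_i\left(\frac{\det\Sigma_{ii}}{\det\Delta_i}\right)^{\nu_i}$$
throughout the range $0\le\nu_i<(\alpha-p_i+1)/2$ in which the marginal moments are finite. The bounds in [3] require $\nu_i>(p_i-1)/2$.

The third corollary is a Slepian-type lemma for absolute values, with a necessary and sufficient condition.

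**Corollary 5.** *Let $Y\sim N(0,\Sigma)$ and $Z\sim N(0,\Gamma)$ be nondegenerate in $\mathbb R^p$. Then*
$$\inf_{t\in(0,\infty)^p}\frac{\mathsf P(|Y_j|\le t_j\ \forall j)}{\mathsf P(|Z_j|\le t_j\ \forall j)}=\min_{J\subset\{1,\dots,p\}}\left(\frac{\det\Gamma_{JJ}}{\det\Sigma_{JJ}}\right)^{1/2},$$
*and likewise with $\sup$ and $\max$. Hence the ratio is at least $1$ for all $t$ if and only if $\det\Sigma_{JJ}\le\det\Gamma_{JJ}$ for all $J$.*

### What is new

To my knowledge, Theorem 1 is new even for $\alpha=1$ and scalar blocks. It requires no independence under either law, no equality of marginals, and no monotone path between the scale matrices. Section 7 gives comparable pairs for which no such path exists.

Theorem 2 extends Zhao's monotonicity from two-group scalings to all paths, with an exact criterion. The upper bounds in (5) improve on (1). I do not claim the first inequality in (5), since Zhao's argument also yields it.

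I prove (2) only for integer $\alpha$. For non-integer $\alpha$ I prove its differential form (3).

## 3. Comparing two Gaussian measures

Fix $\Sigma,\Gamma\in\mathcal S_{++}^p$. Write $m=m(\Sigma,\Gamma)$, $M=M(\Sigma,\Gamma)$ and $\gamma_\Sigma=N(0,\Sigma)$.

**Lemma 6.** *As $T$ ranges over the block diagonal matrices in $\mathcal S^p_+$, the ratio $\det(I+T\Gamma)/\det(I+T\Sigma)$ has infimum $m$ and supremum $M$.*

*Proof.* Choose an orthonormal eigenbasis $e_1,\dots,e_p$ of $T$, with each vector lying in one block. Let $t_1,\dots,t_p\ge0$ be the eigenvalues. Then $V_J=\operatorname{span}(e_j:j\in J)$ belongs to $\mathcal V$. Expansion in principal minors gives
$$\det(I+T\Sigma)=\sum_{J\subset\{1,\dots,p\}}\Big(\prod_{j\in J}t_j\Big)\det\nolimits_{V_J}\Sigma ,$$
and likewise for $\Gamma$. Comparing term by term puts the ratio in $[m,M]$.

Now let $T$ be $s$ times the orthogonal projection onto $V\in\mathcal V$. As $s\to\infty$, the ratio tends to $\det_V\Gamma/\det_V\Sigma$. ∎

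**Proposition 7.** *If $C=C_1\times\dots\times C_d$ with each $C_i\subset\mathbb R^{p_i}$ symmetric and convex, then*
$$m^{1/2}\gamma_\Gamma(C)\le\gamma_\Sigma(C)\le M^{1/2}\gamma_\Gamma(C).$$

The proof rotates two copies of an extremizer, an idea going back to Lieb [6]. The use of a compact class with bounded Hessians follows [7, 9]. Those papers iterate a convolution and use the product form of one side of the inequality. Here we instead change the measure in the two rotated variables one at a time, and then zoom in at a point. Royen's theorem is not used.

*Proof.* Since $m(\Gamma,\Sigma)=1/M$, it suffices to prove the lower bound.

**Step 1: a minimizer exists.** Fix $L>0$. Let $\mathcal C$ be the set of functions $u(z)=\sum_iu_i(z_i)$, with $u_i:\mathbb R^{p_i}\to\mathbb R$, such that:

* $u_i$ is even and $u_i(0)=0$;
* both $u_i$ and $\frac L2\|\cdot\|^2-u_i$ are convex.

An even convex function is minimal at $0$, so $0\le u_i\le\frac L2\|\cdot\|^2$. Locally uniformly bounded convex functions are locally equi-Lipschitz, and the defining conditions pass to limits. By the Arzelà–Ascoli theorem, $\mathcal C$ is compact for locally uniform convergence.

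By dominated convergence,
$$r(u)=\frac{\int e^{-u}\,d\gamma_\Sigma}{\int e^{-u}\,d\gamma_\Gamma}$$
is continuous on $\mathcal C$. It therefore attains a minimum $c>0$, on a closed set $\mathcal M\subset\mathcal C$.

**Step 2: an operation on $\mathcal C$.** For $x\in\mathbb R^p$ put
$$(D_xu)(y)=u\Big(\frac{x+y}{\sqrt2}\Big)+u\Big(\frac{x-y}{\sqrt2}\Big)-2u\Big(\frac x{\sqrt2}\Big).$$
The map $D_x$ is linear and acts block by block. It preserves convexity and fixes $\|\cdot\|^2$. The function $D_xu$ is even and vanishes at $0$. Hence $D_x\mathcal C\subset\mathcal C$.

**Step 3: the operation preserves minimizers.** Let $u\in\mathcal M$ and put
$$H(x,y)=\exp\Big\{-u\Big(\frac{x+y}{\sqrt2}\Big)-u\Big(\frac{x-y}{\sqrt2}\Big)\Big\}.$$
For fixed $x$, the function $H(x,\cdot)$ is a positive multiple of $e^{-D_xu}$. By Step 2,
$$\int H(x,y)\,\gamma_\Sigma(dy)\ge c\int H(x,y)\,\gamma_\Gamma(dy)\qquad\text{for all }x.\tag{6}$$
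Since $u$ is even, $H(x,y)=H(y,x)$. So (6) also holds with the roles of $x$ and $y$ exchanged.

The map $(x,y)\mapsto(x+y,x-y)/\sqrt2$ preserves both $\gamma_\Sigma\otimes\gamma_\Sigma$ and $\gamma_\Gamma\otimes\gamma_\Gamma$. Therefore
$$\begin{aligned}\Big(\int e^{-u}d\gamma_\Sigma\Big)^2&=\iint H\,\gamma_\Sigma(dx)\gamma_\Sigma(dy)\\&\ge c\iint H\,\gamma_\Sigma(dx)\gamma_\Gamma(dy)\\&\ge c^2\iint H\,\gamma_\Gamma(dx)\gamma_\Gamma(dy)=c^2\Big(\int e^{-u}d\gamma_\Gamma\Big)^2 .\end{aligned}$$
The two ends are equal because $r(u)=c$. Thus (6) is an equality for almost every $x$. Both sides of (6) are continuous in $x$, so it is an equality for every $x$. This proves $D_x\mathcal M\subset\mathcal M$ for all $x$.

**Step 4: some minimizer is quadratic.** Take $u\in\mathcal M$. By Alexandrov's theorem, a convex function has a second-order Taylor expansion at almost every point. Choose $x$ so that each $u_i$ has one at $x_i/\sqrt2$, with Hessian $T_i\succeq0$.

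Put $T=T_1\oplus\dots\oplus T_d$ and $v=D_xu\in\mathcal M$. Then
$$v(y)=\tfrac12y^\top Ty+o(\|y\|^2)\qquad(y\to0).$$
By Step 3, all the functions $(D_0^kv)(y)=2^kv(2^{-k/2}y)$ lie in $\mathcal M$. They converge locally uniformly to $\frac12y^\top Ty$, which therefore lies in $\mathcal M$. By Lemma 6,
$$c=\left(\frac{\det(I+T\Gamma)}{\det(I+T\Sigma)}\right)^{1/2}\ge m^{1/2}.$$

**Step 5: passage to sets.** We may assume that each $C_i$ is nonempty. The boundary of a convex set is Lebesgue null, so we may also assume that each $C_i$ is closed.

Put $u_i=\frac L2\operatorname{dist}(\cdot,C_i)^2$. This function is even and convex, and it vanishes at $0$. Also,
$$\|z\|^2-\operatorname{dist}(z,C_i)^2=\sup_{w\in C_i}\big(2\langle z,w\rangle-\|w\|^2\big)$$
is convex. Hence $u=\sum_iu_i$ lies in $\mathcal C$, and $r(u)\ge m^{1/2}$. As $L\to\infty$, $e^{-u}$ decreases to $\mathbf 1_C$, and the claim follows. ∎

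## 4. Proof of Theorem 1

By Tonelli's theorem, it suffices to prove (2) for
$$\Phi(X)=\prod_i\mathbf 1\{X_{ii}\in K_i\},\qquad K_i\text{ row-convex}.\tag{7}$$

For $0\le j\le\alpha$, let $P_j=\mathsf E\,\Phi\big(\sum_{l=1}^\alpha z_lz_l^\top\big)$. Here the $z_l\in\mathbb R^p$ are independent, with law $\gamma_\Sigma$ for $l\le j$ and law $\gamma_\Gamma$ for $l>j$. Thus $P_0=\mathsf E_{\alpha,\Gamma}\Phi$ and $P_\alpha=\mathsf E_{\alpha,\Sigma}\Phi$.

The matrix $S=\sum_{l\ne j}z_lz_l^\top$ has the same law in the definitions of $P_j$ and $P_{j-1}$. Given $S$, the event in question is
$$z_j\in K_1^{S_{11}}\times\dots\times K_d^{S_{dd}},$$
and this is a product of symmetric convex sets. Proposition 7 gives
$$m^{1/2}P_{j-1}\le P_j\le M^{1/2}P_{j-1}.$$
Iterating proves (2).

For $\Phi(X)=e^{-\operatorname{tr}TX}$ with $T\succeq0$ block diagonal,
$$\frac{\mathsf E_{\alpha,\Sigma}\Phi}{\mathsf E_{\alpha,\Gamma}\Phi}=\left(\frac{\det(I+2T\Gamma)}{\det(I+2T\Sigma)}\right)^{\alpha/2}.\tag{8}$$
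Lemma 6 now shows that the constants are optimal and that (b) implies (c). Inequality (2) shows that (c) implies (a), and (b) is a special case of (a). ∎

## 5. Proof of Theorem 2

We combine Proposition 7 with Zhao's convolution identity [14, Theorem 2.1], applied along a general path. The identity needs the following known existence statement, which is also used in [14]. We include a proof.

**Lemma 8.** *Let $d\ge2$, $\beta>p-2$ and $\Sigma\in\mathcal S_{++}^p$. There is a probability measure $\eta_{\beta,\Sigma}$ on $\prod_i\mathcal S^{p_i}_+$ with Laplace transform $\det(I+2T\Sigma)^{-\beta/2}$, where $T=T_1\oplus\dots\oplus T_d\succeq0$.*

*Proof.* Merge blocks $2,\dots,d$. The two resulting blocks have width at most $q=p-1$. Enlarge both to width $q$ by adjoining an identity summand to $\Sigma$. It suffices to treat these two blocks, since the required measure is then a marginal.

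Put $s=\beta/2>(q-1)/2$. Let $C_\kappa$ be the zonal polynomials, indexed by partitions with at most $q$ parts. They are nonnegative at matrices with nonnegative eigenvalues, and the generalized Pochhammer symbols $(s)_\kappa$ are positive. Write $\Gamma_q$ for the multivariate gamma function.

We use two standard formulas [8, Theorem 7.2.7 and Corollary 7.3.5]. For $A\succ0$ and symmetric $H$,
$$\int_{\mathcal S^q_{++}}e^{-\operatorname{tr}AY}(\det Y)^{s-\frac{q+1}2}C_\kappa(YH)\,dY=(s)_\kappa\,\Gamma_q(s)(\det A)^{-s}C_\kappa(HA^{-1}).$$
For $N$ with eigenvalues in $[0,1)$,
$$\sum_\kappa\frac{(s)_\kappa C_\kappa(N)}{|\kappa|!}=\det(I-N)^{-s}.$$

Write $Q=\frac12\Sigma^{-1}$ and consider the nonnegative function
$$g(Y,Z)=\frac{(\det Q)^s}{\Gamma_q(s)^2}(\det Y\det Z)^{s-\frac{q+1}2}e^{-\operatorname{tr}Q_{11}Y-\operatorname{tr}Q_{22}Z}\sum_\kappa\frac{C_\kappa(YQ_{12}ZQ_{21})}{(s)_\kappa\,|\kappa|!}.$$
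Put $A=Q_{11}+T_1$, $B=Q_{22}+T_2$ and $N=Q_{21}A^{-1}Q_{12}B^{-1}$. Since $Q+T\succ0$, the eigenvalues of $N$ lie in $[0,1)$.

Integrating term by term, first in $Y$ and then in $Z$, shows that the Laplace transform of $g$ is
$$\left(\frac{\det Q}{\det A\,\det B\,\det(I-N)}\right)^s=\left(\frac{\det Q}{\det(Q+T)}\right)^s=\det(I+2T\Sigma)^{-s}.$$
At $T=0$ this equals $1$, so $g$ is a probability density. ∎

*Proof of Theorem 2.* Again it suffices to prove (3) for $\Phi$ of the form (7). The functions $a$ and $b$ are continuous because $\mathcal V$ is compact.

Let $\eta_{\alpha,t}$ and $\eta_{1,t}$ be the joint laws of the diagonal blocks under $\mathcal W_p(\alpha,\Sigma_t)$ and $\mathcal W_p(1,\Sigma_t)$. Let $\eta_{\alpha-1,t}$ be the measure given by Lemma 8, which applies because $\alpha-1>p-2$. With $\ell_t(T)=\det(I+2T\Sigma_t)^{-1/2}$, the three Laplace transforms are $\ell_t^\alpha$, $\ell_t$ and $\ell_t^{\alpha-1}$.

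The densities of $\mathcal W_p(\alpha,\Sigma_t)$ and $\gamma_{\Sigma_t}$ are $C^1$ in $t$. Their derivatives are dominated by integrable functions, uniformly in $t$. Hence the derivatives $\dot\eta_{\alpha,t}$ and $\dot\eta_{1,t}$ exist as finite signed measures.

We have $\ell_t^\alpha=\ell_t^{\alpha-1}\ell_t$ and $\partial_t\ell_t^\alpha=\alpha\ell_t^{\alpha-1}\partial_t\ell_t$. Uniqueness of Laplace transforms gives the convolution identities
$$\eta_{\alpha,t}=\eta_{\alpha-1,t}\star\eta_{1,t},\qquad\dot\eta_{\alpha,t}=\alpha\,\eta_{\alpha-1,t}\star\dot\eta_{1,t}.$$
Put $P(t)=\mathsf E_{\alpha,\Sigma_t}\Phi$. For $S=(S_1,\dots,S_d)$, put $q_S(t)=\gamma_{\Sigma_t}\big(\prod_iK_i^{S_i}\big)$. The identities become
$$P(t)=\int q_S(t)\,\eta_{\alpha-1,t}(dS),\qquad P'(t)=\alpha\int q_S'(t)\,\eta_{\alpha-1,t}(dS).\tag{9}$$

For $t<t'$, the definitions give
$$\log m(\Sigma_t,\Sigma_{t'})\ge\int_t^{t'}a,\qquad\log M(\Sigma_t,\Sigma_{t'})\le\int_t^{t'}b .$$
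By Proposition 7, $q_S(t)e^{\frac12\int_0^ta}$ is therefore nonincreasing and $q_S(t)e^{\frac12\int_0^tb}$ is nondecreasing. Hence
$$-\tfrac12b\,q_S\le q_S'\le-\tfrac12a\,q_S.$$
Since $\eta_{\alpha-1,t}$ is a positive measure, (9) yields
$$-\tfrac\alpha2\,bP\le P'\le-\tfrac\alpha2\,aP .$$
Integrating these differential inequalities gives (3).

If every $\det_V\Sigma_t$ is nondecreasing, then $a\ge0$, and (3) applied on subintervals gives the asserted monotonicity. The converse follows from Lemma 6 and from (8), which is valid for real $\alpha$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 3.* The case $d=1$ is trivial, so let $d\ge2$.

By the Schur product theorem and Oppenheim's inequality [4, §§7.5 and 7.8], the entrywise product of $A,B\succeq0$ is positive semidefinite and satisfies
$$\det(A\circ B)\ge\det A\,\prod_jb_{jj}.$$

For $V\in\mathcal V$, choose a basis matrix of the form $U=U_1\oplus\dots\oplus U_d$. Then
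$$U^\top(R*\Sigma)U=(U^\top\Sigma U)\circ\widetilde R,$$
where $\widetilde R$ is the correlation matrix obtained from $R$ by repeating the index $i$ exactly $\dim V_i$ times. Hence $R*\Sigma\succ0$ and
$$\det\nolimits_V(R*\Sigma)\ge\det\nolimits_V\Sigma\qquad(V\in\mathcal V).\tag{10}$$
For integer $\alpha$, apply Theorem 1.

For real $\alpha$, put $R_t=(r_{ij}^{\,t})$ and $\Sigma_t=R_t*\Sigma$. Then $\Sigma_{t+h}=R_h*\Sigma_t$. By (10), every $\det_V\Sigma_t$ is nondecreasing, so Theorem 2 applies. ∎

*Proof of Corollary 4.* **First inequality.** Let $\Sigma_t$ be obtained from $\Sigma$ by multiplying the blocks between the groups $\{i<k\}$ and $\{i\ge k\}$ by $1-t$. For $t<t'$ we have $\Sigma_{t'}=R*\Sigma_t$ for a correlation matrix $R$. Apply (10) and Theorem 2. At $t=1$ the two groups are independent and have their original laws.

**Second inequality.** The following path is suggested by Anderson's inequality [1], which gives the Gaussian case directly. Put $A=\Sigma_{<d,<d}$ and $B=\Sigma_{d,<d}A^{-1}$. Take independent $z\sim N(0,A)$ and $w\sim N(0,\Delta_d)$, and let $\Sigma_t$ be the covariance of $(z,\,tBz+w)$. This matrix is positive definite, with $\Sigma_0=A\oplus\Delta_d$ and $\Sigma_1=\Sigma$.

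Let $V\in\mathcal V$ have basis matrix $U'\oplus U_d$, where $U'$ corresponds to the first $d-1$ blocks. Let $A'\succeq0$ be the conditional covariance of $z$ given $U'^\top z$. The Schur complement formula gives
$$\det\nolimits_V\Sigma_t=\det(U'^\top AU')\,\det\big(U_d^\top(\Delta_d+t^2BA'B^\top)U_d\big).$$
This is nondecreasing in $t$. Theorem 2 therefore gives
$$\mathsf E\prod_{i\le d}\phi_i(X_{ii})\le\mathsf E\prod_{i<d}\phi_i(X_{ii})\cdot\mathsf E_{\alpha,\Delta_d}\phi_d .$$
Induction on $d$ proves the second inequality.

**Third inequality.** Since $\Delta_i\preceq\Sigma_{ii}$, the density of $\mathcal W_{p_i}(\alpha,\Delta_i)$ is at most $(\det\Sigma_{ii}/\det\Delta_i)^{\alpha/2}$ times that of $\mathcal W_{p_i}(\alpha,\Sigma_{ii})$. Multiply over $i$ and use $\prod_i\det\Delta_i=\det\Sigma$.

**Sharpness.** The first two inequalities are equalities for $\phi_i\equiv1$. For $\phi_i(Y)=e^{-s\operatorname{tr}Y}$, each of the last three members of (5) is asymptotic to $(2s)^{-p\alpha/2}(\det\Sigma)^{-\alpha/2}$ as $s\to\infty$.

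**Comparison with (1).** The integral formula follows from Tonelli's theorem. Put $N=\sqrt2\,T^{1/2}\Delta_i^{1/2}$. Its eigenvalues are nonnegative, so $\det(I+N)>0$. Also $\det(I+2T\Delta_i)=\det(I+N^\top N)$. As in [3], use
$$2(I+N^\top N)=(I+N)^\top(I+N)+(I-N)^\top(I-N).$$
This gives $\det(I+2T\Delta_i)\ge2^{-p_i}\det(I+N)^2$. Equality holds exactly when $N=I$, that is, when $T=\Delta_i^{-1}/2$. ∎

*Proof of Corollary 5.* Apply Theorem 1 with $\alpha=1$, $p_j=1$ and $\phi_j=\mathbf 1_{[0,t_j^2]}$. Here $\mathcal V$ consists of the coordinate subspaces, so the ratio of probabilities lies between the stated minimum and maximum.

Given $J$, first let $t_j\to\infty$ for $j\notin J$, and then let $t_j\to0$ for $j\in J$. The ratio tends to the ratio of the densities of $Y_J$ and $Z_J$ at the origin. That ratio is $(\det\Gamma_{JJ}/\det\Sigma_{JJ})^{1/2}$. ∎

## 7. Two examples and an open case

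**Theorem 1 goes beyond monotone covariance interpolation.** Take scalar blocks, $p\ge3$ and $0<\rho<1/(p-1)$. Let $\Sigma$ and $\Gamma$ be the correlation matrices whose off-diagonal entries all equal $-\rho$ and $\rho$, respectively. Their principal minors of order $k+1$ are
$$(1+\rho)^k(1-k\rho)\qquad\text{and}\qquad(1-\rho)^k(1+k\rho).$$
Since $\operatorname{artanh}(k\rho)\ge k\operatorname{artanh}\rho$, the first is at most the second, with equality only for $k\le1$. By Corollary 5, $\gamma_\Sigma$ dominates $\gamma_\Gamma$ on every symmetric box.

Suppose that all box probabilities were nonincreasing along a continuous path in $\mathcal S^p_{++}$ from $\Sigma$ to $\Gamma$. The minors of orders one and two would be monotone with equal endpoint values, and hence constant. Every entry would then have constant absolute value. By continuity the path would be constant, a contradiction. Changing the signs of coordinates does not help, because the minors of order three differ.

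**Monotonicity of the test functions is not enough.** The lower bound in (5) fails for general functions that are nonincreasing in the positive semidefinite order.

Let $\alpha>2$ and $X=(x_{jk})\sim\mathcal W_3(\alpha,\Sigma)$, where $\Sigma$ equals $I$ except that $\sigma_{23}=\sigma_{32}=\rho\in(0,1)$. Use the blocks $\{1,2\}$ and $\{3\}$, and put
$$h(X_{11})=x_{11}+\varepsilon^2x_{22}-2\varepsilon|x_{12}|=\min_\pm\,(1,\pm\varepsilon)X_{11}(1,\pm\varepsilon)^\top .$$
This function is nondecreasing in the positive semidefinite order.

We have $X_{11}\sim\mathcal W_2(\alpha,I)$ and $\mathsf E(x_{33}\mid X_{11})=\alpha(1-\rho^2)+\rho^2x_{22}$. Also, $x_{12}=g\sqrt{x_{22}}$ with $g\sim N(0,1)$ independent of $x_{22}\sim\chi^2_\alpha$. Hence
$$\operatorname{Cov}(h,x_{33})=\rho^2\big(2\alpha\varepsilon^2-2\varepsilon\,\mathsf E|g|\;\mathsf E\sqrt{x_{22}}\big),$$
which is negative for small $\varepsilon>0$. By Hoeffding's covariance formula, there exist $s,t$ with
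$$\mathsf P(h\le s,\ x_{33}\le t)<\mathsf P(h\le s)\,\mathsf P(x_{33}\le t).$$

**Open case.** I do not know whether (2), or (4) for general $R$, holds for all admissible products when $\alpha>p-1$ is not an integer. For completely monotone $\phi_i$ both do hold, by Lemma 6, (8), (10) and Tonelli's theorem.
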